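\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\sy}{\mathsf y}
\newcommand{\hf}{\tfrac12}
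\newcommand{\so}{\mathfrak{so}}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\Pf}{\mathrm{Pf}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\title[Weight modules in arbitrary quasi-split type]{Weight modules over truncated shifted iYangians of arbitrary quasi-split type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe weight modules over truncated shifted iYangians by diagrams, for every simply laced graph with involution, all parameters and all weights. Fixed vertices are allowed; in some cases we first adjoin Pfaffians to the algebra. The modules supported on an orbit of weights are equivalent to the nilpotent modules over an orientifold KLRW algebra with a signed reflection equation. This extends a theorem of Shen, Song and Xiong on integral weights for bipartite quivers without fixed vertices. As applications, we prove that the iGKLO homomorphism maps onto the Coulomb branch algebra when there are no fixed vertices, and we describe the Gelfand--Tsetlin modules over $\so_N$ with any given central character.
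\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
KLRW algebras \cite{Web17} are obtained by adding red strands to the diagrams of Khovanov--Lauda and Rouquier \cite{KL09,Rou08}. Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{KTWWY19} showed that they govern the weight modules over truncated shifted Yangians. Webster \cite{Web16,Web19} developed such a description for all Coulomb branches of cotangent type \cite{BFN18}. It covers the Gelfand--Tsetlin modules over $\mathfrak{gl}_N$.

The twisted counterparts of these algebras are the truncated shifted iYangians. They are the images of the iGKLO homomorphisms from shifted iYangians to difference operators. Lu, Wang and Weekes \cite{LWWa} constructed them for all quasi-split Satake diagrams of type ADE. Shen, Su and Xiong \cite{SSX25} constructed them for quivers with an involution without fixed vertices, and showed that they then lie in a Coulomb branch algebra of cotangent type. If there are fixed vertices, the relevant gauge theory is in general not of cotangent type \cite{LWWb,SSX26}.

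The closest earlier result is due to Shen, Song and Xiong \cite[Thm.~1.1]{SSoX26}. They identify weight modules with nilpotent modules over an interval orientifold KLRW (oKLRW) algebra, under the following hypotheses:
\begin{itemize}
\item the involution has no fixed vertex;
\item the quiver is bipartite and the involution exchanges the two parts;
\item the parameters and the weights lie in prescribed cosets $\pm\frac14+\Z$.
\end{itemize}
Among connected Dynkin diagrams this leaves only $A_{2r}$. They outline in a remark how other cosets might be organized, and they propose the case of fixed vertices as a problem. They also record as open whether the iGKLO homomorphism is full, that is, onto the Coulomb branch algebra. In this paper we remove all three hypotheses and prove fullness.

\subsection{Main results}
We work over $\C$, with $\hbar=1$ and arbitrary complex parameters. Let $I$ be a finite simply laced graph with an involution $\tau$, possibly the identity. Definition~\ref{def:Y} attaches to it a family of algebras $Y$ of difference operators in $n$ variables. Each contains the invariants $P^W$ of a product $W$ of classical Weyl groups.

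The family contains the truncated shifted iYangians of \cite{SSoX26}. It also contains those of \cite{LWWa}, with one qualification. If a fixed vertex of odd dimension is adjacent to another fixed vertex $j$, we adjoin to their algebra the Pfaffian at $j$, which is the product of the variables at $j$. Nothing is adjoined in type AIII, or when all fixed vertices have even dimension. See Proposition~\ref{prop:GKLO}.

A \emph{weight module} is a $Y$-module on which $P^W$ acts locally finitely. It is a direct sum of modules supported on single orbits $\cO$ of $\widehat W=\Z^n\rtimes W$ in $\C^n$. To each orbit we attach a graded diagram algebra $\cR_\cO$ with an explicit basis.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
For every $Y$ and every orbit $\cO$, the category of weight $Y$-modules supported on $\cO$ is equivalent to the category of $\cR_\cO$-modules on which the dots act locally nilpotently. Finitely generated $Y$-modules correspond to finite-dimensional $\cR_\cO$-modules.
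\end{theorem}

The theorem of \cite{SSoX26} is a special case; see Remark~\ref{rem:recover}. Our first application proves the surjectivity expected in \cite{SSX25}, for each value of the parameters.

\begin{theorem}[Theorem~\ref{thm:full}]
For a simply laced quiver with an involution without fixed vertices, $Y$ is the whole quantized Coulomb branch algebra.
\end{theorem}

For $\so_N$, Mazorchuk \cite{Ma01} and Disch \cite{Di22} constructed generic Gelfand--Tsetlin modules, and Disch embedded $U(\so_N)$ in an algebra of difference operators. Our second application covers the singular modules as well.

\begin{theorem}[Theorem~\ref{thm:so}]
The quotient of $U(\so_N)$ by any central character is one of the algebras $Y$, and its Gelfand--Tsetlin modules are described by Theorem~\ref{thm:A}. Each Gelfand--Tsetlin character occurs in at most $\prod_{k=2}^{N-1}|W(\so_k)|$ simple modules.
\end{theorem}

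The main new difficulty is that an edge between two fixed vertices has no orientation compatible with $\tau$. This forces signs into the reflection equation, and we replace the usual polynomial representation by a rational one of rank $2^n$. The constant terms in the iGKLO formulas give an extra divided difference operator at the mirror.

Several ingredients come from earlier work. Orientifold KLR algebras are due to Varagnolo--Vasserot \cite{VV11}, and Prze\'zdziecki \cite{Prz23} allowed fixed vertices. The red strands and interval algebras in this setting are from \cite{SSoX26}. Section~\ref{sec:flag} adapts \cite[\S3.5]{SSoX26}, which builds on \cite{KTWWY19,We19}. Section~\ref{sec:wt} is the method of \cite{DFO94,Web19}. Rescaling intertwiners by units is the technique of \cite{BK09,Rou08}. A twisted Weyl group action on difference operators is also used in \cite{SSX26}.

\subsection{Further directions}
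When Pfaffians have to be adjoined, we do not treat the algebra of \cite{LWWa} without them. Theorem~\ref{thm:A} reduces the classification of simple weight modules to a finite-dimensional graded algebra, but we do not give a combinatorial list. It is also natural to ask whether the proof of Theorem~\ref{thm:full} extends to the Coulomb branches of \cite{SSX26}.

\section{Orientifold KLRW algebras with fixed vertices}

\subsection{oKLRW categories}\label{sec:def}
Let $J$ be a simply laced graph, possibly infinite, with an involution $\tau$. Write $k\sim l$ for adjacency and $J^\tau$ for the set of fixed vertices. Fix the following data:
\begin{itemize}
\item signs $o_{kl}=-o_{lk}$ for $k\ne l$, with $o_{\tau l,\tau k}=o_{kl}$ unless $k,l\in J^\tau$;
\item signs $\epsilon_{kl}$, equal to $1$ unless $k,l$ are distinct elements of $J^\tau$, in which case $\epsilon_{kl}\epsilon_{lk}=-1$ if and only if $k\sim l$;
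\item a subset $J^\partial\subset J^\tau$ such that $\epsilon_{kl}=1$ whenever $k\in J^\partial$.
\end{itemize}
In particular no two elements of $J^\partial$ are adjacent.

We consider words in black letters $k$ and red letters $\underline k$, for $k\in J$. Put $Q_{kl}(u,v)=o_{kl}(u-v)$ for adjacent black letters, $Q_{k\underline k}(u,v)=Q_{\underline kk}(v,u)=u$, and $Q=1$ for all other pairs of letters. Let $\delta_{kl}$ be $1$ if $k,l$ are the same black letter, and $0$ otherwise.

\begin{definition}
The \emph{oKLRW category} $\cR$ is the $\C$-linear category whose objects are words, with the following generators. The dot $\sy_r$ sits on the $r$th letter, and is zero if that letter is red. The crossing $\sigma_r$ exchanges the letters $r$ and $r+1$, which must not both be red. The reflection $\rho$ replaces a black first letter $k$ by $\tau k$. Generators involving disjoint positions commute. On a word with letters $k,l,m$ in positions $r,r+1,r+2$ we impose
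\begin{gather}
\sigma_r\sy_r-\sy_{r+1}\sigma_r=\sy_r\sigma_r-\sigma_r\sy_{r+1}=\delta_{kl},\qquad
\sigma_r^2=(1-\delta_{kl})Q_{kl}(\sy_r,\sy_{r+1}),\label{R1}\\
\sigma_r\sigma_{r+1}\sigma_r-\sigma_{r+1}\sigma_r\sigma_{r+1}
=\delta_{km}\frac{Q_{kl}(\sy_r,\sy_{r+1})-Q_{kl}(\sy_{r+2},\sy_{r+1})}{\sy_r-\sy_{r+2}}.\label{R2}
\end{gather}
On a word beginning with black letters $k,l$ we impose
\begin{gather}
\rho^2=\delta_{k\notin J^\partial},\qquad \sy_1\rho+\rho\sy_1=\delta_{k\in J^\partial},\label{R3}\\
\rho\sigma_1\rho\sigma_1-\epsilon_{kl}\,\sigma_1\rho\sigma_1\rho=\delta_{l\in J^\partial}\,\delta_{k\sim l}\;o_{lk}\,\rho.\label{R4}
\end{gather}
Each relation requires only the letters that it mentions.
\end{definition}

Morphisms are drawn as strands to the right of a mirror. The category is graded: dots have degree $2$, a crossing has degree $\deg Q_{kl}-2\delta_{kl}$, and $\rho$ has degree $-2\delta_{k\in J^\partial}$. For $k\in J^\tau\setminus J^\partial$, the relations preserve the parity of the number of reflections of $k$-strands. If $J^\tau=\emptyset$, we recover the category of \cite[\S2.4]{SSoX26} with framing weight zero and fundamental red labels.

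\subsection{Paths}
Put $\cX=\{\pm1,\dots,\pm n\}$. For a vector $\xi\in\C^n$ set $\xi_{-p}=-\xi_p$, and for the standard basis set $\be_{-p}=-\be_p$. Fix labels $k_p\in J$ with $k_{-p}=\tau k_p$. Fix also a finite set of \emph{red points} in $\R\setminus\{0\}$, stable under $c\mapsto-c$, with labels satisfying $k(-c)=\tau k(c)$.

The \emph{walls} in $\R^n$ are the hyperplanes $\xi_p=\xi_q$ for $p\neq q$ in $\cX$, and $\xi_p=c$ for $c$ red. A point $\xi$ off the walls gives a word $\nu(\xi)$: read the labels of the positive $\xi_p$ and the positive red points from left to right. A generic path $\gamma$ gives a dotless diagram $\langle\gamma\rangle$, with one generator for each wall crossing. Every dotless diagram with source $\nu(\xi)$ arises in this way. The final chamber of $\gamma$ is equivalent to the target word together with the \emph{matching}, that is, the label-compatible signed permutation of the black strands.

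We write $y_p$ for the dot on the strand $p$ when $\xi_p>0$, and put $y_{-p}=-y_p$. A path is \emph{minimal} if it crosses no wall twice. A \emph{braid move} pushes a path across a face of codimension two. In diagrams it is a commutation, or it exchanges the two products on the left of \eqref{R2} or of \eqref{R4}.

\begin{lemma}\label{lem:paths}
\leavevmode
\begin{enumerate}
\item Two minimal paths between the same chambers are related by braid moves. Any other path can be changed by braid moves into one that crosses a wall and immediately crosses back.
\item Two points $\xi,\xi'$ in general position are joined by a minimal path which moves the coordinates to their final values one at a time.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (1) holds for every finite real hyperplane arrangement \cite{Sa87}. For the second, consider the first crossing of a wall that has been crossed before. The part of the path before it is minimal, and can be replaced by a minimal path ending with a crossing of that wall.

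For (2), select from each pair $\pm p$ the index with $\xi'_p>\xi_p$. Move the selected coordinates in decreasing order of $\xi_p$. For selected $p,q$, the functions $\xi_p$ and $\xi_p+\xi_q$ are monotone. If $p$ moves before $q$, then $\xi_p-\xi_q$ starts positive, increases and then decreases. So it changes sign at most once.
\end{proof}

\subsection{A rational representation}
Let $\K$ be the fraction field of the power series ring in the $n$ black dots. To a word we attach $\K^{2^n}$, with one summand for each way of giving its black letters signs. For a signed letter $\kappa=k^\pm$ put $\bar\kappa=(\tau k)^\mp$. We need nonzero polynomials $X_{\kappa\lambda}$, for letters $\kappa,\lambda$ lying over $k,l$, such that
\begin{gather}
X_{\kappa\lambda}(u,v)X_{\lambda\kappa}(v,u)=Q_{kl}(u,v),\label{X1}\\
X_{\kappa\lambda}(u,v)X_{\bar\lambda\kappa}(-v,u)
=\epsilon_{kl}\,X_{\bar\kappa\lambda}(-u,v)X_{\bar\lambda\bar\kappa}(-v,-u)\quad(k,l\text{ black}).\label{X2}
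\end{gather}
We take $X=1$ except in the following cases.
\begin{enumerate}
\item[(a)] If $k$ is black and $l$ is red, then $X_{\kappa\lambda}=Q_{kl}$.
\item[(b)] If $k\sim l$ are not both fixed and $o_{kl}=1$, then $X_{\kappa\lambda}=u-v$.
\item[(c)] If $\epsilon_{kl}=\epsilon_{lk}=-1$, then $X_{k^-l^-}=X_{l^-k^-}=-1$.
\item[(d)] If $\epsilon_{kl}=-1$ and $\epsilon_{lk}=1$, then $X_{k^+l^\pm}(u,v)=X_{l^\pm k^-}(v,u)=Q_{kl}(u,v)$.
\end{enumerate}
Equation \eqref{X1} is immediate. Equation \eqref{X2} follows in (b) from $X_{\kappa\lambda}(u,v)=X_{\bar\lambda\bar\kappa}(-v,-u)$. In (c) exactly one of its four factors is $-1$. In (d) it follows from $Q_{kl}(-u,-v)=-Q_{kl}(u,v)$.

For $r\geq1$, let $\phi_r$ multiply by $X_{\kappa\lambda}(\sy_r,\sy_{r+1})$ and then exchange the letters $r,r+1$, together with their signs and variables. Let $\phi_0$ replace the first letter $\kappa$ by $\bar\kappa$ and $\sy_1$ by $-\sy_1$. Distant operators commute, and \eqref{X1} and \eqref{X2} give
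\begin{equation}\label{phi}
\begin{gathered}
\phi_0^2=1,\qquad \phi_r^2=Q_{kl}(\sy_r,\sy_{r+1}),\qquad \phi_r\phi_{r+1}\phi_r=\phi_{r+1}\phi_r\phi_{r+1}\quad(r\ge1),\\
\phi_0\phi_1\phi_0\phi_1=\epsilon_{kl}\,\phi_1\phi_0\phi_1\phi_0 .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:rep}
The category $\cR$ acts on these spaces, with dots acting by multiplication and
\[
\sigma_r=\begin{cases}(\sy_r-\sy_{r+1})^{-1}(1-\phi_r),&k=l,\\ \phi_r,&k\ne l,\end{cases}
\qquad
\rho=\begin{cases}(2\sy_1)^{-1}(1-\phi_0),&k\in J^\partial,\\ \phi_0,&k\notin J^\partial.\end{cases}
\]
\end{prop}

\begin{proof}
Relations \eqref{R1} and \eqref{R3} are immediate. In \eqref{R2} take $r=1$. If $k=m\ne l$, the two products are $(\sy_1-\sy_3)^{-1}$ times $Q_{kl}(\sy_1,\sy_2)-\phi_1\phi_2\phi_1$ and $Q_{kl}(\sy_3,\sy_2)-\phi_2\phi_1\phi_2$, respectively. If $k=l=m$, we have the braid relation for divided differences. The other cases follow directly from \eqref{phi}.

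For \eqref{R4}, put $\theta=\phi_1\phi_0\phi_1$, which commutes with $\sy_1$. There are four cases.

If $l\notin J^\partial$ and $l\ne k,\tau k$, then $\sigma_1\rho\sigma_1=\theta$. The relation follows from \eqref{phi}, since $\epsilon_{kl}=1$ when $k\in J^\partial$.

If $l\notin J^\partial$ and $l\in\{k,\tau k\}$, then $\rho=\phi_0$. The operator $\sigma_1$ is built from $\phi_1$ and $\sy_1-\sy_2$, while $\rho\sigma_1\rho$ is built from $\phi_0\phi_1\phi_0$ and $\sy_1+\sy_2$. The first two commute with the last two.

If $k=l\in J^\partial$, the relation is the braid relation for divided differences of type $B_2$.

Finally let $l\in J^\partial$ and $k\neq l$. Then $\sigma_1\rho\sigma_1=(2\sy_2)^{-1}(Q_{kl}(\sy_1,\sy_2)-\theta)$. If $k\not\sim l$, then $\epsilon_{kl}=1$, so this commutes with $\phi_0$ and $\sy_1$, hence with $\rho$. If $k\sim l$, then $\rho=\phi_0$ and $\epsilon_{kl}o_{\tau k,l}=-o_{kl}$. The left side of \eqref{R4} is therefore
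\[
\rho\,\frac{o_{kl}(\sy_1-\sy_2)+o_{kl}(-\sy_1-\sy_2)}{2\sy_2}=o_{lk}\,\rho.\qedhere
\]
\end{proof}

\subsection{Basis}
Let $[\gamma]$ be the product of the operators $\phi_r$, $r\ge0$, along a path $\gamma$. It is invertible, it commutes with every $y_p$, and it lies in the image of $\cR$. Let $\cG$ be the category spanned over $\K$ by these operators.

\begin{theorem}\label{thm:basis}
Choose a minimal path $\gamma_w$ for each matching $w$ from $\nu$ to $\nu'$. The $\langle\gamma_w\rangle$ form a basis of $\cR(\nu,\nu')$ over the polynomials in the dots. Both the $\langle\gamma_w\rangle$ and the $[\gamma_w]$ form bases of $\cG(\nu,\nu')$ over $\K$. In particular $\cR$ embeds in $\cG$.
\end{theorem}

\begin{proof}
We argue as in \cite[\S2.6]{SSoX26}. Up to sign and diagrams with fewer wall crossings, dots slide along strands and braid moves do not change a diagram. An immediate double crossing is a polynomial. So the $\langle\gamma_w\rangle$ span, by Lemma~\ref{lem:paths}(1) and induction.

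In the same way \eqref{phi} shows that $[\gamma]\in[\gamma_w]\K$ if $\gamma$ has matching $w$. The $[\gamma_w]$ are nonzero and semilinear for distinct automorphisms of $\K$, so they are linearly independent. Finally, $\langle\gamma_w\rangle$ acts by a nonzero multiple of $[\gamma_w]$ plus multiples of shorter paths.
\end{proof}

We write $\widehat\cR\subset\cG$ for the span of the diagrams over power series in the dots.

\subsection{Rectangles}
Let $q\ne\pm p$. If the strands $p$ and $q$ cross and cross back at a position $c\ne0$, then $[\gamma]$ acquires the factor
\begin{equation}\label{double}
Q_{pq}(c)=\begin{cases}
1,&k_p\not\sim k_q,\\
o_{k_pk_q}(y_p-y_q),&k_p\sim k_q\text{ not both fixed},\\
\sgn(c)\,o_{k_pk_q}(y_p-y_q),&k_p\sim k_q\text{ both fixed}.
\end{cases}
\end{equation}
Indeed, for $c<0$ the visible strands are $-p$ and $-q$, and the factor is $Q_{\tau k_p,\tau k_q}(-y_p,-y_q)$.

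\begin{lemma}\label{lem:rect}
Let $\xi_p$ increase to $\xi_p'$ and $\xi_q$ increase to $\xi_q'$, in general position. Let $A$ be the path which moves $p$ first, and $B$ the path which moves $q$ first. Put $Q(c)=Q_{pq}(c)$ if $\xi_q<c<\xi'_q$, and $Q(c)=1$ otherwise. Then
\[
[A]\,Q(\xi_p)=\epsilon\,[B]\,Q(\xi_p'),
\]
where $\epsilon=\epsilon_{k_qk_p}$ if both coordinates change sign, and $\epsilon=1$ otherwise. This uses only the relations \eqref{phi}.
\end{lemma}

\begin{proof}
Let $A_c$ move $q$ to the position $c$, then move $p$, and then finish moving $q$. As $c$ increases, $A_c$ passes from $A$ to $B$. When $c$ passes a red point or a stationary strand, $[A_c]$ is unchanged by the braid relation. When $c$ passes $-\xi_p$ or $-\xi'_p$, the diagram does not change. When $c$ passes $\xi_p$ a double crossing appears, and when it passes $\xi'_p$ one disappears. When $c$ passes $0$, the reflection of $q$ moves past the whole motion of $p$. This is a commutation unless $\xi_p<0<\xi'_p$. In that case it is the last relation of \eqref{phi}, with $q$ next to the mirror.
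\end{proof}

\section{Truncated shifted iYangians}

\subsection{Difference operators}
Let $(I,\tau)$ be a finite simply laced graph with involution. Vertices that are not fixed have \emph{type} A. We give each fixed vertex one of the types B, C, D, in such a way that every fixed neighbour of a vertex of type C has type D.

Fix colours $i_p\in I$ for $p\in\cX$, with $i_{-p}=\tau i_p$, and put $\cX_i=\{p:i_p=i\}$. Let $P=\C[x_1,\dots,x_n]$, with $x_{-p}=-x_p$, and let $K$ be its fraction field. Set
\[
V_i(u)=\prod_{p\in\cX_i}(u-x_p),\qquad u_p=x_p-\hf,\qquad u_{pq}=x_p-x_q+\hf .
\]
For $i$ of type D let $\Pf_i=\prod_{0<p\in\cX_i}x_p$.

The \emph{roots} are the $x_p-x_q$ with $p\ne q$ and $i_p=i_q$, where $q=-p$ is excluded in type D. The corresponding reflections $s_{pq}$ generate a group $W$ of signed permutations. Let $\Delta_p$ be the product over $q$ of the roots $x_p-x_q$.

The \emph{parameters} are nonzero polynomials $Z_i\in\C[u]$ such that the elements
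\[
f_p=Z_{i_p}(x_p+\hf)\prod_{q\ne-p,\ i_q\sim i_p}u_{pq}
\]
satisfy $f_{-p}(x+\be_p)=f_p(x)$. For $\cX_i\neq\emptyset$ this says that $Z_{\tau i}(-u)=\pm Z_i(u)$ with a prescribed sign, which is $+$ if $i$ is fixed. For $i$ of type C we require $Z_i(0)\ne0$, and we fix $\Pi_i\in P$ with
\[
\Pi_i^2=Z_i(0)\prod_{j\sim i}V_j(0).
\]
Then $\Pi_i$ is a nonzero multiple of $\prod_{q>0,\ i_q\sim i}x_q$. It is $W$-invariant by our condition on types.

Let $\cD=K\rtimes\Z^n$, with shift operators $d_pf(x)=f(x+\be_p)d_p$. Choose $t_p\in d_p^{-1}K^\times$ such that, for $q\ne\pm p$,
\begin{gather}
t_{-p}t_p=f_p,\label{T1}\\
t_qt_p\,(x_p-x_q-\hf)=t_pt_q\,(x_p-x_q+\hf)\ \text{ if }i_p\sim i_q,\qquad t_qt_p=t_pt_q\ \text{ otherwise.}\label{T2}
\end{gather}
Such elements exist. Orient the pairs $\{p,q\}$ with $i_p\sim i_q$ and $q\ne-p$ so that $p\to q$ implies $-q\to-p$, and take
\begin{equation}\label{explicit}
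t_p=d_p^{-1}z_p(x_p)\prod_{p\to q}u_{pq},
\end{equation}
with polynomials $z_p$ chosen to satisfy \eqref{T1}.

The relations \eqref{T1}, \eqref{T2} and $f(x)t_p=t_pf(x+\be_p)$ present $\cD$ over $K$, because they reduce any monomial to a multiple of an ordered one. So any two choices of the $t_p$ differ by an automorphism of $\cD$. Moreover, $W$ acts on $\cD$ by $x_p\mapsto x_{wp}$ and $t_p\mapsto t_{wp}$. We always use this action, which need not permute the $d_p$.

\begin{definition}\label{def:Y}
The algebra $Y\subset\cD^W$ is generated by $P^W$ and the following elements, for $i\in I$ and $r\ge0$:
\[
b_{i,r}=\sum_{p\in\cX_i}\frac{u_p^r}{\Delta_p}\,t_p\quad\text{(types A, B, D)},\qquad
b_{i,r}=\sum_{p\in\cX_i}\frac{u_p^{r-1}}{\Delta_p}\,(t_p-\Pi_i)\quad\text{(type C)}.
\]
\end{definition}

\begin{remark}\label{rem:CB}
The condition $Z_i(0)\ne0$ in type C loses nothing. If it fails, then $\Pi_i=0$ and $u^2$ divides $Z_i$. Replacing $t_p$ by $u_p^{-1}t_p$ turns $i$ into a vertex of type B with parameter $-Z_i/u^2$, and leaves $Y$ unchanged.
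\end{remark}

\subsection{iGKLO representations}
The numerators in the iGKLO formulas of \cite[\S3.2]{SSoX26}, together with their shift operators, have the form \eqref{explicit}. The coefficients of their series $b_i(z)$ are our $\pm b_{\tau i,r}$. Their truncated shifted iYangian is generated by these and $P^W$, so it is an algebra $Y$ with all vertices of type A.

We now recall \cite[Thm.~3.6]{LWWa}. There $I$ has type ADE, and $(\mathbf v_i)$ is a $\tau$-invariant dimension vector. Put $\theta_i=1$ if $i$ is fixed and $\mathbf v_i$ is odd, and $\theta_i=0$ otherwise. It is assumed that $\theta_i\theta_j=0$ for $i\sim j$. Put $\vartheta_i=1$ if $i$ is fixed and $\theta_j=1$ for $j=i$ or for some $j\sim i$, and $\vartheta_i=0$ otherwise. Take $|\cX_i|=\mathbf v_i-\theta_i$ and $\mathbf W_i=u^{\theta_i}V_i$. The images of the generating series have the form
\[
H_i(u)=\Bigl(1+\frac{\wp_i}{4u}\Bigr)\Bigl(1-\frac1{4u^2}\Bigr)^{\vartheta_i}
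\frac{\mathbf Z_i(u)\prod_{j\sim i}\mathbf W_j(u)}{\mathbf W_i(u-\hf)\mathbf W_i(u+\hf)},\qquad
B_i(u)=\sum_{p\in\cX_i}\frac1{u-u_p}\beta_p+\frac{C_i}u .
\]
Here $\beta_p\in Kd_p^{-1}$, the element $C_i\in K$ vanishes unless $\theta_i=1$, and the constant $\wp_i$ vanishes unless $i\sim\tau i$. We specialize the roots of the polynomials $\mathbf Z_i$ to complex numbers. One has $H_{\tau i}(u)=H_i(-u)$, and the coefficients of the $H_i$ generate the same algebra as those of the $V_i$. The coefficients of $u^{-r}$ satisfy
\begin{equation}\label{BB}
[B_i^{(r+1)},B_j^{(s)}]-[B_i^{(r)},B_j^{(s+1)}]
=\tfrac{c_{ij}}2\{B_i^{(r)},B_j^{(s)}\}+2\delta_{\tau i,j}(-1)^rH_j^{(r+s)},
\end{equation}
where $(c_{ij})$ is the Cartan matrix. We will not need the explicit values of $\beta_p$ and $C_i$.

\begin{prop}\label{prop:GKLO}
Give type $\mathrm C$ to the vertices with $\theta_i=1$ and $\mathbf Z_i(0)\ne0$, type $\mathrm D$ to their fixed neighbours, and type $\mathrm B$ to the other fixed vertices. Then the image of the iGKLO homomorphism, together with the $\Pf_j$ for $j$ of type $\mathrm D$, generates an algebra $Y$.
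\end{prop}

\begin{proof}
Define $Z_i$ by
\[
H_i(u)=\omega_i(u)Z_i(u)\frac{\prod_{j\sim i}V_j(u)}{V_i(u-\hf)V_i(u+\hf)},
\]
where $\omega_i$ is $(-1)^{|\cX_i|-1}(2u)^{c_{i,\tau i}}$, $-1$, $u^{-2}$, $4u^2-1$ in types A, B, C, D. These $Z_i$ are polynomials. In types B and D this uses that an even polynomial vanishing at $0$ is divisible by $u^2$. Put $t_p=u_p\Delta_p\beta_p$ in type C, and $t_p=\Delta_p\beta_p$ otherwise.

For $q\neq\pm p$, the component of $d_p^{-1}d_q^{-1}$ in \eqref{BB} with $r=s=1$ gives
\begin{equation}\label{beta}
(x_p-x_q-\tfrac{c_{ij}}2)\beta_p\beta_q=(x_p-x_q+\tfrac{c_{ij}}2)\beta_q\beta_p\qquad(i=i_p,\ j=i_q).
\end{equation}
After clearing the factors $\Delta_p$ and $\Delta_q$, this is \eqref{T2}. Now let $j=\tau i$ and $c=c_{i,\tau i}$. The component of \eqref{BB} without shifts gives, for $k\geq0$,
\[
H_i^{(k+2)}=\sum_{p\in\cX_i}\Bigl((u_p+1)^k(u_p+1+\tfrac c4)\beta_{-p}\beta_p-u_p^k(u_p-\tfrac c4)\beta_p\beta_{-p}\Bigr)+\delta_{k0}C_i^2 .
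\]
Hence
\[
\Res_{u=x_p+1/2}\,uH_i(u)=(x_p+\hf+\tfrac c4)\beta_{-p}\beta_p,\qquad \Res_{u=0}\,uH_i(u)=C_i^2.
\]
By the choice of $\omega_i$, the first equation is \eqref{T1}. The second shows that $C_i=0$ outside type C, and that $\Pi_i=C_iV_i(\hf)$ has the required square in type C.

Outside type C we have $B_i^{(r+1)}=b_{i,r}$. In type C the difference $B_i^{(r+1)}-b_{i,r}$ lies in $P^W$. Indeed, $\sum_pu_p^{r-1}/\Delta_p$ is an invariant polynomial for $r\geq1$, and for $r=0$ it equals $-1/V_i(\hf)$ if $\cX_i\ne\emptyset$. Finally, $P^W$ is generated by the coefficients of the $V_i$ and the Pfaffians.
\end{proof}

\subsection{Flag truncated shifted iYangians}\label{sec:flag}
The nilHecke algebra $\NH=\operatorname{End}_{P^W}(P)\subset K\rtimes W$ is generated by $P$ and the operators $\partial_{pq}=(x_p-x_q)^{-1}(1-s_{pq})$ attached to the roots. It contains the symmetrizer $e=|W|^{-1}\sum_ww$. A basis of $P$ over $P^W$ and its dual basis give an identity
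\begin{equation}\label{one}
1=\sum_\alpha h_\alpha\,e\,h_\alpha^*,\qquad h_\alpha\in P,\quad h^*_\alpha\in\NH .
\end{equation}
Let $F\subset\cD\rtimes W$ be generated by $\NH$ and $Ye$. Put
\[
T_p=u_p^{-1}(t_ps_{p,-p}-\Pi_{i_p})\ \text{ in type C},\qquad T_p=t_p\ \text{ otherwise}.
\]

\begin{prop}\label{prop:flag}
The functor $N\mapsto eN$ is an equivalence from $F$-modules to $Y$-modules, and $N\cong P\otimes_{P^W}eN$ as a $P$-module. The algebra $F$ is generated by $\NH$ and the $T_p$. In particular it contains every $t_p$.
\end{prop}

\begin{proof}
The idempotent $e$ commutes with $Y$, and $e\,\NH\,e=P^We$. So $eFe=Ye\cong Y$. By \eqref{one}, $e$ is full in both $\NH$ and $F$. This gives the first assertion.

We have $b_{i,r}e=\sum_pe\Delta_p^{-1}u_p^rT_pe$. The element $e\Delta_p^{-1}$ lies in $\NH$, because an invariant rational function whose only poles are simple poles along reflection hyperplanes is a polynomial. Thus $F$ lies in the algebra generated by $\NH$ and the $T_p$.

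Conversely, $\sum_{q\in\cX_i}G(x_q)\Delta_q^{-1}T_qe$ lies in $F$ for every $G\in P[u]$. In types A, B, C, the choice $G(u)=V_i(u)/(u-x_p)$ gives $T_pe\in F$. In type D we have $[\Pf_i,t_q]=(\Pf_i/x_q)t_q$, so the commutator $[\Pf_i,b_{i,0}]$ allows any $G\in P[u]+P\cdot\Pf_i/u$. The function
\[
G(u)=\frac{u+x_p}{2u}\prod_{q\in\cX_i,\ q\ne\pm p}(u-x_q)
\]
has polar part $\pm\hf(\Pf_i/x_p)\Pf_i/u$, and $G(x_q)=\delta_{pq}\Delta_p$. So again $T_pe\in F$. In every type $T_pP\subset PT_p+P$. Multiplying \eqref{one} on the left by $T_p$ now gives $T_p\in F$.
\end{proof}

\section{Weight modules and interval oKLRW algebras}

\subsection{Weight modules}\label{sec:wt}
For $\ba=(a_p)\in\C^n$, let $\widehat P_\ba$ be the power series ring in the variables $y_p=x_p-a_p$, and let $\K_\ba$ be its fraction field. A weight $F$-module is a direct sum $N=\bigoplus N_\ba$ of generalized eigenspaces of $P$. By Proposition~\ref{prop:flag} these correspond to the weight $Y$-modules $M=eN$, and
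\begin{equation}\label{dims}
\dim N_\ba=|W_\ba|\dim M_{W\ba},
\end{equation}
where $W_\ba$ is the stabilizer of $\ba$.

Fix an orbit $\cO$ of $\widehat W=\Z^n\rtimes W$. We have $\cD\rtimes W=\bigoplus_{g\in\widehat W}L_g$, where $L_g$ is a line over $K$ and $fl=l\,(f\circ g)$ for $l\in L_g$. Define a category $\cK$ with object set $\cO$ by
\[
\cK(\ba,\bb)=\bigoplus_{g\ba=\bb}L_g\otimes_K\K_\ba .
\]
Every element of $F$ has a \emph{component} in each $\cK(\ba,\bb)$. Let $\widehat F(\ba,\bb)$ be the right $\widehat P_\ba$-span of these components.

\begin{lemma}\label{lem:complete}
We have $F\otimes_P\widehat P_\ba=\bigoplus_\bb\widehat F(\ba,\bb)$. The spaces $\widehat F(\ba,\bb)$ form a subcategory of $\cK$, generated by power series and the components of the $\partial_{pq}$ and $T_p$. Weight $F$-modules supported on $\cO$ are equivalent to $\widehat F$-modules on which the $y_p$ act locally nilpotently.
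\end{lemma}

\begin{proof}
By flatness of $\widehat P_\ba$, the module $F\otimes_P\widehat P_\ba$ embeds in $\bigoplus_\bb\cK(\ba,\bb)$. Let $x\in F$ have support in a finite set $\Sigma\subset\widehat W$. The left action of $P$ and the right action of $\widehat P_\ba$ on $x$ factor through a subalgebra of $\prod_{g\in\Sigma}\widehat P_\ba$. This subalgebra is finite over $\widehat P_\ba$. So it is a product of complete local rings, indexed by the distinct points $\bb=g\ba$. Hence the finitely generated $\widehat P_\ba$-module $Px\widehat P_\ba$ is the direct sum of its components, and the component at $\bb$ is stable under $\widehat P_\bb$. This gives the first two assertions, using Proposition~\ref{prop:flag}.

Let $N$ be a weight module and $v\in N_\ba$. Acting on $v$ gives an $F$-linear map $F\otimes_P\widehat P_\ba\to N$. On each $Px\widehat P_\ba$ it factors through the quotient by a power of the maximal ideal of $\widehat P_\ba$. So it maps $\widehat F(\ba,\bb)$ to $N_\bb$, and does so $\widehat P_\bb$-linearly. This makes $(N_\ba)$ an $\widehat F$-module. Conversely, an element of $F$ acts on the direct sum of the spaces of an $\widehat F$-module by its matrix of components. The two constructions are mutually inverse.
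\end{proof}

The proof also shows that every weight module splits as a direct sum over orbits.

\subsection{Interval oKLRW algebras}
We now specify the data of Section~\ref{sec:def}. Let $J=I\times\C/\Z$, with
\[
\tau(i,a)=(\tau i,-a),\qquad (i,a)\sim(j,b)\iff i\sim j\text{ and }a-b=\hf .
\]
Then $J^\tau=J_0\sqcup J_{1/2}$, where $J_a=\{(i,a):\tau i=i\}$. Put
\[
J_{\mathrm C}=\{(i,\hf):i\text{ of type C}\},\qquad J^\partial=J_{\mathrm C}\cup\{(i,0):i\text{ of type B or C}\}.
\]
Write $J\setminus J^\tau=J^+\sqcup\tau J^+$. Choose a total order with $\tau J^+<J_0<J_{1/2}<J^+$ which $\tau$ reverses outside $J^\tau$. Put $o_{kl}=1$ for $k<l$.

Put $\epsilon'_{kl}=-1$ if $k\in J_{1/2}$ and $l\in J^\tau$ lie over adjacent vertices of $I$, and $\epsilon'_{kl}=1$ otherwise. Put $\epsilon_{kl}=-\epsilon'_{kl}$ if $k,l\in J^\tau$ lie over adjacent vertices and one of them is in $J_{\mathrm C}$, and $\epsilon_{kl}=\epsilon'_{kl}$ otherwise. The conditions of Section~\ref{sec:def} hold for $\epsilon$, because the fixed neighbours of a vertex of type C have type D.

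For each $i$ with $\cX_i\ne\emptyset$ and each root $c$ of $Z_i$, counted with multiplicity, place a red point with label $(i,c+\hf)$ at distance less than $\hf$ from $\operatorname{Re}c$. The roots can be paired by $(i,c)\leftrightarrow(\tau i,-c)$, since $Z_i$ is even for fixed $i$. We choose the positions to be distinct, opposite for paired roots, and different from all $\operatorname{Re}a_p$ with $\ba\in\cO$.

A weight $\ba\in\cO$ gives labels $k_p=(i_p,a_p+\Z)$. Their multiset depends only on $\cO$. A \emph{perturbation} of $\ba$ is a point $\xi$ off the walls and sufficiently close to $\operatorname{Re}\ba$. For any $\xi$ off the walls put
\[
S=\{p:k_p\in J^+\}\cup\{p:k_p\in J^\tau,\ \xi_p>0\},\qquad
\eta_j=\prod_{p\in S\cap\cX_j}\sgn(p)\quad(j\text{ of type D}).
\]
Along a path, $\eta_j$ changes sign exactly when a strand labelled $(j,0)$ or $(j,\hf)$ is reflected.

\begin{definition}\label{def:int}
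Let $\Omega$ be the finite set of pairs $(\nu(\xi),\eta)$, where $\xi$ runs over the perturbations of the weights in $\cO$. A diagram from $(\nu,\eta)$ to $(\nu',\eta')$ is a diagram from $\nu$ to $\nu'$ with the following property: for each $j$ of type D, the number of reflections of strands labelled $(j,0)$ or $(j,\hf)$ is even if and only if $\eta_j=\eta_j'$. The \emph{interval oKLRW algebra} $\cR_\cO$ is the direct sum, over ordered pairs in $\Omega$, of the spans of these diagrams in $\cR$.
\end{definition}

We also regard $\cR_\cO$ as a category, and define $\widehat\cR_\cO\subset\cG_\cO$ in the same way. Theorem~\ref{thm:basis} holds for them, with the matchings that satisfy the parity condition.

\subsection{Diagrammatic difference operators}
We will construct a fully faithful functor $\Phi\colon\cK\to\cG_\cO$. For $i$ of type C put
\[
\eta^i=\prod_{q\in S,\ i_q\sim i}\sgn(q).
\]
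The signs $\eta^i$ and $\eta_j$ are unchanged when $W$ acts simultaneously on labels and positions, because $\Pi_i$ and $\Pf_j$ are $W$-invariant.

Let $[\gamma]'$ be obtained from $[\gamma]$ by inserting the current value of $\eta^i$ at each reflection of a strand labelled $(i,\hf)\in J_{\mathrm C}$. The sign $\eta^i$ changes exactly when a strand with a fixed label over a neighbour of $i$ is reflected. Hence the operators $[\gamma]'$ satisfy \eqref{phi} and Lemma~\ref{lem:rect} with $\epsilon'$ in place of $\epsilon$.

Call a path \emph{small} if it stays close to $\operatorname{Re}\ba$ for one $\ba\in\cO$. Along it no strand crosses a red point or a strand with an adjacent label, and no strand labelled in $J_{1/2}$ is reflected. By Lemma~\ref{lem:paths}(1), $[\gamma]'$ then depends only on the endpoints of $\gamma$, and it is invertible in $\cR_\cO$. We use these isomorphisms to identify the objects given by all perturbations of $\ba$, and call the result $\Phi(\ba)$. Let $\Phi$ send $x_p-a_p$ to the dot $y_p$.

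For $w\in W$, the perturbations $\xi$ of $\ba$ and $w\xi$ of $w\ba$ give the same element of $\Omega$. Let $\Phi(w)$ be the identity diagram between them.

Let $\gamma_p$ be the straight path from $\xi$ to $\xi+\be_p$. The morphism $[\gamma_p]'\colon\Phi(\ba)\to\Phi(\ba+\be_p)$ does not depend on $\xi$. A change of $\xi_p$ only adds small paths at the two ends. For a change of $\xi_q$, apply Lemma~\ref{lem:rect} to a thin rectangle. There the factors $Q$ equal $1$, since adjacent labels force $a_p-a_q\in\hf+\Z$. The sign is $1$, since $k_q\notin J_{1/2}$ if $\xi_q$ changes sign.

It remains to rescale $[\gamma_p]'$. Put $m_p=a_p+\hf$. For $u\in\widehat P_\ba$, let $u^\times=u$ if $u$ is a unit and $u^\times=1$ otherwise. Let $u^+=u$ if the constant term of $u$ is positive and $u^+=1$ otherwise. For $q\ne-p$ with $i_q\sim i_p$, define
\begin{align*}
g_{pq}&=\begin{cases}u_{pq}^+,&k_p,k_q\text{ both fixed},\\ u_{pq}^\times,&k_p,k_q\text{ not both fixed and }k_p<k_q,\\ 1,&\text{otherwise},\end{cases}\\
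\zeta_{pq}&=\begin{cases}\sqrt{-1}\,o_{k_pk_q},&k_p,k_q\text{ both fixed and }\lceil|m_p|\rceil\le|a_q|,\\ 1,&\text{otherwise}.\end{cases}
\end{align*}
For all other $q$ put $g_{pq}=\zeta_{pq}=1$. Note that $\zeta_{pq}=\zeta_{p,-q}$. Set
\[
\psi_p=[\gamma_p]'\prod_qg_{pq}\prod_{q>0}\zeta_{pq}.
\]
In the computations below, all functions are written in terms of the variables at the initial weight $\ba$.

\begin{lemma}\label{lem:square}
Let $s$ be the multiplicity of $m_p$ as a root of $Z_{i_p}$. Then
\[
\psi_{-p}\psi_p=\pm y_p^{\,s}\prod_{q\ne-p,\ i_q\sim i_p}u_{pq},
\]
where the sign depends only on $(i_p,m_p)$.
\end{lemma}

\begin{proof}
The path $\gamma_{-p}$ retraces $\gamma_p$, so $[\gamma_{-p}]'[\gamma_p]'$ is the product of the double crossing factors. The path meets exactly $s$ red points labelled $k_p$, and they contribute $\pm y_p^s$. It meets a strand $q$ with $k_q\sim k_p$ exactly when $a_q=m_p$, and then $u_{pq}=y_p-y_q$. On the way back, $u_{-p,-q}$ equals $-u_{pq}$.

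If $k_p,k_q$ are not both fixed, the product of $g_{pq}$, $g_{-p,-q}$ and the factor \eqref{double} is therefore $o_{k_pk_q}u_{pq}$. The product of these signs depends only on $k_p$ and the multiset of labels.

If both labels are fixed, we claim that $q$ and $-q$ together contribute $uu'$, where $u=u_{pq}$ and $u'=u_{p,-q}$. By symmetry we may assume $m_p\ge0$ and $\xi_q>0$. Write $o=o_{k_pk_q}$ and $\zeta=\zeta_{pq}$. The contribution is as follows.
\[
\begin{array}{c|c|c|c}
 &\text{factors }g&\text{crossings}&\zeta^2\\\hline
m_p>a_q&uu'&1&1\\
m_p<a_q&-uu'&1&-1\\
m_p=a_q>0&u'&ou&o\\
m_p=a_q=0&1&(ou)(-ou')&-1
\end{array}
\]
In the third row, $m_p\in\Z$ is equivalent both to $\zeta^2=-1$ and to $o=-1$. Every row has product $uu'$.
\end{proof}

Thus $f_p=\psi_{-p}\psi_p\,U_{i_p,m_p}(y_p)$ for units $U_{i,m}\in\C[[y]]$. Starting from the other end of the path gives $U_{\tau i,-m}(-y)=U_{i,m}(y)$. Choose units $z_{i,m}$ with
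\[
z_{i,m}(y)\,z_{\tau i,-m}(-y)=U_{i,m}(y).
\]
If $(i,m)\ne(\tau i,-m)$, take one of the two factors to be $1$. Otherwise $U_{i,0}$ is even, and we take a square root. Its sign is still free. Set $\Phi(t_p)=\psi_p\,z_{i_p,m_p}(y_p)$.

\begin{prop}\label{prop:Phi}
These formulas define a fully faithful functor $\Phi\colon\cK\to\cG_\cO$.
\end{prop}

\begin{proof}
The definitions use only labels and coordinates, so they are compatible with $W$. Relation \eqref{T1} holds by construction. We check \eqref{T2}.

Let $A$ and $B$ be the paths of Lemma~\ref{lem:rect} around the unit square at $\ba$. Put $d=x_p-x_q$, with constant term $d_0$. The factors $z_{i,m}$ and the factors involving a third strand are the same along $A$ and $B$. So is the product of $g_{p,-q}$ and $g_{q,-p}$: along both paths the same rule is applied to $x_p+x_q+\frac12$ and to $x_p+x_q+\frac32$. We omit these common factors.

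If $i_p\not\sim i_q$, nothing remains and $[A]'=[B]'$. So assume $i_p\sim i_q$. Relation \eqref{T2} is symmetric in $p$ and $q$.

Suppose first that the labels are not both fixed, say $k_p<k_q$. Then
\[
\psi_q\psi_p=[A]'(d+\hf)^\times,\qquad \psi_p\psi_q=[B]'(d-\hf)^\times.
\]
By \eqref{double}, Lemma~\ref{lem:rect} reads
\[
[A]'\,\frac{d-\hf}{(d-\hf)^\times}=[B]'\,\frac{d+\hf}{(d+\hf)^\times},
\]
and \eqref{T2} follows.

Now suppose that both labels are fixed, and put $o=o_{k_pk_q}$. Given \eqref{T1}, relation \eqref{T2} prescribes the composite around a unit square. So it suffices to check it at one corner of each square. We may therefore assume $0\le m_p\le m_q$. Then $d_0=m_p-m_q$, and there are four cases.

\emph{Case $d_0\le-1$.} Here $[A]'=[B]'$. Along both paths $\zeta_{pq}=\sqrt{-1}\,o$ and $\zeta_{qp}=1$. The factors $g$ give $-(d+\hf)$ along $A$ and $-(d-\hf)$ along $B$.

\emph{Case $d_0=-\hf$.} We have $a_q=m_p\geq0$, and we choose $\xi_q>0$. Lemma~\ref{lem:rect} gives $[A]'=[B]'\,o\,(d+\hf)$. Along $A$ the factors $g$ are $1$. The move of the strand labelled in $J_{1/2}$ has $\zeta=-\sqrt{-1}$, and the other move has $\zeta=1$. Along $B$ the factors $g$ give $-(d-\hf)$, while $\zeta_{qp}=1$ and $\zeta_{pq}=\sqrt{-1}\,o$.

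\emph{Case $d_0=0$ and $m_p>0$.} Choose $\xi_p,\xi_q>0$, so that $[A]'=[B]'$. The factors $g$ give $d+\hf$ along $A$ and $-(d-\hf)$ along $B$. On each path only the second move has $\zeta\ne1$. This factor is $-\sqrt{-1}\,o$ along $A$ and $\sqrt{-1}\,o$ along $B$.

\emph{Case $m_p=m_q=0$.} The factors $g$ are as in the previous case, and the factors $\zeta$ agree on the two paths. Both coordinates change sign and both labels lie in $J_{1/2}$, so $[A]'=-[B]'$.

In each case the ratio of $\psi_q\psi_p$ to $\psi_p\psi_q$ is $(d+\hf)/(d-\hf)$, as required. So $\Phi$ is a functor.

A matching from the word of $\ba$ to the word of $\bb$ is a colour-preserving signed permutation $w$ with $\bb-w\ba\in\Z^n$. Applying $w$ multiplies $\eta_j$ by $w(\Pf_j)/\Pf_j$. So the parity condition of Definition~\ref{def:int} holds exactly when $w\in W$. The allowed matchings therefore correspond to the $g\in\widehat W$ with $g\ba=\bb$. The functor $\Phi$ maps $L_g\otimes\K_\ba$ isomorphically onto the line of the corresponding matching. It is fully faithful by Theorem~\ref{thm:basis}.
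\end{proof}

We now use the free signs to match the constant terms. Let $i=i_p$ have type C and let $a_p=\hf$. Choose $\xi$ so that $\xi_p$ is the smallest coordinate near $\hf$. Let $E$ be the diagram that moves the strand $p$ up to the mirror without reflecting it, and let $E'$ move it back.

\begin{lemma}\label{lem:C}
The signs of the $z_{i,0}$ can be chosen so that, for all such $\ba$ and $p$, we have $\Phi(T_p)=E'\rho E\,h+h'$ with $h,h'\in\widehat P_\ba$ and $h$ a unit.
\end{lemma}

\begin{proof}
The diagram $E$ crosses no black strand labelled $k_p$. It crosses no red strand labelled $k_p$ either, because $Z_i(0)\ne0$. So
\[
E'E=\prod_{i_q\sim i,\ a_q=0,\ \xi_q>0}o_{k_pk_q}(y_p-y_q).
\]
By definition $\Phi(t_ps_{p,-p})=E'\phi_0E\,G$, where the unit $G$ is the product of $\eta^i$, $z_{i,0}$ and the factors $g$ and $\zeta$. Since $\phi_0=1-2\sy_1\rho$ and $u_p=y_p$, we get
\[
\Phi(T_p)=\pm2E'\rho E\,G+y_p^{-1}(E'E\,G-\Pi_i).
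\]
It suffices to arrange that $E'E\,G\equiv\Pi_i$ modulo $y_p$.

For this move $m_p=0$ and $u_{pq}\equiv-x_q$. Let $q\in S$ with $i_q\sim i$. If $k_q\in J^+$, the pair $\pm q$ contributes $-x_q$ to $E'E\,G$. If $k_q$ is fixed, it contributes $\sqrt{-1}\,o_{k_pk_q}x_q$. In both cases the linear factor comes from $g$ if $a_q\ne0$, and from $E'E$ if $a_q=0$. Moreover
\[
\eta^i\prod_{q\in S,\ i_q\sim i}x_q=\prod_{q>0,\ i_q\sim i}x_q.
\]
Hence $E'E\,G\equiv\kappa_i\Pi_i$, where the constant $\kappa_i$ is proportional to $z_{i,0}(0)$ and does not depend on $\ba$ or $p$.

Now $(E'\phi_0E\,G)^2\equiv(E'E\,G)^2$, while $(t_ps_{p,-p})^2=f_{-p}\equiv\Pi_i^2$. So $\kappa_i=\pm1$, and we choose the sign of $z_{i,0}$ to make $\kappa_i=1$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:main}
The functor $\Phi$ restricts to an equivalence $\widehat F\to\widehat\cR_\cO$. Consequently, weight $Y$-modules supported on $\cO$ are equivalent to $\cR_\cO$-modules on which the dots act locally nilpotently. Finitely generated $Y$-modules correspond to finite-dimensional $\cR_\cO$-modules. If $M$ corresponds to $M'$, then $|W_\ba|\dim M_{W\ba}=\dim 1_{\Phi(\ba)}M'$.
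\end{theorem}

\begin{proof}
We first show that $\Phi(\widehat F)\subset\widehat\cR_\cO$, using the generators of Lemma~\ref{lem:complete}. The morphisms $\Phi(w)$ and $\Phi(t_p)$ lie in $\widehat\cR_\cO$ by construction.

If $a_p\ne a_q$, the components of $\partial_{pq}$ at $\ba$ are a unit and a unit multiple of $s_{pq}$. If $a_p=a_q$, choose $\xi$ in a chamber adjacent to the wall $\xi_p=\xi_q$. Then $\Phi(s_{pq})$ is a single $\phi_r$. So $\Phi(\partial_{pq})$ is, up to sign, a crossing of two equal labels, or a reflection with label in $J^\partial$ when $q=-p$.

If $i_p$ has type C and $a_p\ne\hf$, the components of $T_p$ are a power series and a unit multiple of $t_ps_{p,-p}$. If $a_p=\hf$, we apply Lemma~\ref{lem:C}. This proves the inclusion.

For the reverse inclusion, Theorem~\ref{thm:basis} shows that we need $\langle\gamma\rangle\in\Phi(\widehat F)$ for only one minimal path $\gamma$ for each matching. After composing with some $\Phi(w)$, the path joins perturbations of two weights which differ by an element of $\Z^n$. By Lemma~\ref{lem:paths}(2), it suffices to treat a path that increases one coordinate $\xi_p$. Such a path is a concatenation of small paths and \emph{jumps}. A jump starts to the right of all walls near $\operatorname{Re}a_p$ and ends to the left of all walls near $\operatorname{Re}a_p+1$.

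A single wall crossing in a small path is either one of our identifications or one of the morphisms $\pm\Phi(\partial_{pq})$ above. A jump $\gamma$ crosses no other black strand labelled $k_p$. So $\langle\gamma\rangle=\pm[\gamma]'$, which is $\Phi(t_p)$ times a unit, unless the jump contains a reflection with label in $J^\partial$. In that case $i_p$ has type C and the jump goes from $-\hf$ to $\hf$. Then $\langle\gamma\rangle=E'\rho E$, which lies in $\Phi(\widehat F)$ by Lemma~\ref{lem:C}.

Thus $\Phi\colon\widehat F\to\widehat\cR_\cO$ is fully faithful. It is essentially surjective by the definition of $\Omega$.

The symmetric polynomials in the squares of the dots form a central subalgebra $\mathcal Z$ of $\cR_\cO$. By Theorem~\ref{thm:basis}, $\cR_\cO$ is finite over $\mathcal Z$, and $\widehat\cR_\cO$ is its completion at the augmentation ideal $\mathcal Z_+$. So the two algebras have the same modules with locally nilpotent dots, and the finitely generated ones are finite-dimensional.

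The equivalence of module categories now follows from Proposition~\ref{prop:flag} and Lemma~\ref{lem:complete}. It preserves finite generation, which is a property of the lattice of submodules. The last assertion is \eqref{dims}.
\end{proof}

The bound below has the same form as those for principal Galois orders; compare \cite{Web19}.

\begin{corollary}\label{cor:finite}
\leavevmode
\begin{enumerate}
\item Each orbit supports finitely many simple weight modules, and finitely generated weight modules have finite length.
\item We have $\sum_L\dim L_{W\ba}\le|\widehat W_\ba|/|W_\ba|\le|W|$, where $L$ runs over the simple weight $Y$-modules.
\item The algebra $F$ is flat as a right $P$-module.
\end{enumerate}
\end{corollary}

\begin{proof}
The simple modules in (1) are those of the finite-dimensional algebra $\cR_\cO/\mathcal Z_+\cR_\cO$. A finitely generated module meets finitely many orbits, so it has finite length by the theorem.

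For (2), let $\mathfrak m\subset P$ be the ideal of $\ba$. The $\ba$-weight space of $F/F\mathfrak m$ has dimension $|\widehat W_\ba|$, by Theorems~\ref{thm:basis} and~\ref{thm:main}. This module maps onto every simple weight module $N$ with $N_\ba\ne0$. Now use \eqref{dims}.

For (3), the same two theorems and Lemma~\ref{lem:complete} show that $F\otimes_P\widehat P_\ba$ is free for every $\ba\in\C^n$.
\end{proof}

\begin{remark}\label{rem:recover}
In the setting of \cite{SSoX26}, the labels that occur are $(i,\frac14)$ and $(\tau i,\frac34)$ for $i$ even. They form a copy of the original quiver, and we put the former in $J^+$. The roots of the $Z_i$ lie in $\frac14+\hf\Z$, so the red points can be placed near $\hf\Z$. One such placement puts their $\lambda^{(r)}$, split into fundamental weights, near $r/2$. With it, $\cR_\cO$ differs from their interval algebra only by repeated isomorphic objects. So Theorem~\ref{thm:main} contains \cite[Thm.~1.1]{SSoX26}.
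\end{remark}

\section{Applications}

\subsection{Fullness of the iGKLO homomorphism}
Let $(G,\mathbf N)$ be the gauge theory attached in \cite{SSX25} to a simply laced quiver with an involution without fixed vertices. The group $G$ is a product of general linear groups with Weyl group $W$. The weights $\chi$ of $\mathbf N$ have the form $x_p-x_q$ with $i_p\sim i_q$ and $q\ne-p$, or $x_p-c$ with $c$ a flavour parameter. Let $\cA(G,\mathbf N)\subset\cD$ be the quantized Coulomb branch algebra, at $\hbar=1$ and at any complex values of the flavour parameters.

For $\lambda\in\Z^n$, the abelian monopole operator is
\[
r_\lambda=d^{-\lambda}\prod_\chi\ \prod_{0\le s<\langle\chi,\lambda\rangle}(\chi+s+\hf).
\]
The elements $t_p=r_{\be_p}$ have the form \eqref{explicit}, and the resulting action of $W$ is the standard one. The $b_{i,r}$ are dressed minuscule monopole operators. The algebra $Y\subset\cA(G,\mathbf N)$ is generated by $P^W$ and the image of the iGKLO homomorphism \cite{SSX25}.

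Let $S_1\subset P$ be the multiplicative set generated by the roots plus integers. Let $S_2$ be generated by the $\chi+h$ with $h\in\hf+\Z$. We use two known facts.
\begin{enumerate}
\item[(F1)] The algebra $\cA(G,\mathbf N)$ is contained in $\cA(G,0)$ and in $\bigoplus_\lambda r_\lambda PS_1^{-1}$ \cite[\S5]{BFN18}.
\item[(F2)] The algebra $\cA(G,0)$ is generated by $P^W$ and the operators $\sum_{p\in\cX_i}u_p^r\Delta_p^{-1}d_p^{-1}$. This is the surjectivity theorem of \cite{We19} for an unframed quiver without arrows.
\end{enumerate}

\begin{theorem}\label{thm:full}
We have $Y=\cA(G,\mathbf N)$.
\end{theorem}

\begin{proof}
We first show that $r_\lambda\in F$. Consider a lattice path from $0$ to $\lambda$ with steps $\be_p$. The product of the $t_p$ along it equals $r_\lambda f$. Here $f$ is a product of factors $\chi+h$, and such a factor occurs only if the linear part of $\chi$ crosses the level $h$ at least twice along the path.

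Given $\ba\in\C^n$, order the steps as in the proof of Lemma~\ref{lem:paths}(2), applied to $\operatorname{Re}\ba$ and $\operatorname{Re}\ba+\lambda$. Any $\chi$ with $\chi(\ba)\in\hf+\Z$ then changes sign at most once on the way from $\ba$ to $\ba+\lambda$. So $f(\ba)\ne0$. The ideal $\{f\in P:r_\lambda f\in F\}$ therefore has no zeros, and $r_\lambda\in F$.

Let $x\in\cA(G,\mathbf N)$. By (F1), $xs_1\in F$ for some $W$-invariant $s_1\in S_1$, so $xes_1\in F$.

By (F1), (F2) and Proposition~\ref{prop:flag}, the element $xe$ lies in the algebra generated by $\NH$ and the $d_p^{-1}$. The set $FS_2^{-1}$ is stable under right multiplication by $\NH$, because denominators can be taken $W$-invariant. It is stable under right multiplication by $d_p^{-1}\in t_pS_2^{-1}$, because $S_2$ is stable under shifts. So $xes_2\in F$ for some $s_2\in S_2$.

The polynomials $s_1$ and $s_2$ are coprime, since the linear part of a weight $\chi$ is never proportional to a root. By Corollary~\ref{cor:finite}(3),
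\[
xes_1s_2\in Fs_1\cap Fs_2=Fs_1s_2 .
\]
Hence $xe\in F$. Finally $xe=exe\in eFe=Ye$, so $x\in Y$.
\end{proof}

\subsection{Orthogonal Lie algebras}
Let $N\geq3$. The Gelfand--Tsetlin subalgebra of $U(\so_N)$ is generated by the centres of the $U(\so_k)$ for $2\le k\le N$. A Gelfand--Tsetlin module is one on which it acts locally finitely. Let $U_z$ be the quotient of $U(\so_N)$ by the central character with Harish-Chandra parameter $z=(z_j)$.

Take $I=\{1,\dots,N-1\}$ to be a path, with $\tau=\mathrm{id}$ and $|\cX_k|=2\lfloor k/2\rfloor$. Give odd vertices type C and even vertices type D, so that $W=\prod_{k<N}W(\so_k)$. Put $V_0=\Pf_0=1$, $V_N(u)=\prod_j(u^2-z_j^2)$ and $\Pf_N=\prod_jz_j$.

We recall the Gelfand--Tsetlin formulas \cite{GT50}, in the form given in \cite[\S2.1]{Di22} at $q=1$. A finite-dimensional simple module has a basis of interlacing patterns $(m_{kj})$. We use the coordinates $x_{kj}=m_{kj}+\frac k2-j$, whose top row is $z$. The standard generator $I_{k+1,k}$ acts by $\sum_{p\in\cX_k}\beta_p+C_k$. For $p>0$,
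\[
\beta_p|x\rangle=A_p(x)|x+\be_p\rangle,\qquad \beta_{-p}|x\rangle=-A_p(x-\be_p)|x-\be_p\rangle,
\]
where $A_p\geq0$ and
\begin{equation}\label{GT}
-A_p^2=\frac{V_{k-1}(x_p+\hf)V_{k+1}(x_p+\hf)}{\Delta_p(x)\Delta_p(x+\be_p)}\cdot
\begin{cases}\frac14,&k\text{ even},\\ (x_p+\hf)^{-2},&k\text{ odd}.\end{cases}
\end{equation}
For even $k$ we have $C_k=0$. For odd $k$ we have $C_k=\Pi_k/V_k(\hf)$, where
\[
\Pi_k=(-1)^{(k-1)/2}\sqrt{-1}\,\Pf_{k-1}\Pf_{k+1}.
\]
Accordingly we take $Z_k=\frac14$ for even $k$ and $Z_k=1$ for odd $k$, with an extra factor $V_N$ when $k=N-1$. The $\Pi_k$ then have the required squares. If $N$ is even and $\Pf_N=0$, we apply Remark~\ref{rem:CB} to the last vertex. Let $Y$ be the resulting algebra.

\begin{theorem}\label{thm:so}
There is an isomorphism $U_z\cong Y$ which takes the Gelfand--Tsetlin subalgebra onto $P^W$. Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:finite}(1),(2) apply to the Gelfand--Tsetlin modules over $U_z$, for every $z$.
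\end{theorem}

\begin{proof}
We use a density argument, as in \cite{DFO94,Ma01,Di22}. Regard $z$ as variable at first. Call a pattern \emph{deep} if its entries are large and far apart. Patterns of any prescribed depth are Zariski dense.

On deep patterns define $t_p=\Delta_p\beta_p$ for even $k$, and $t_p=u_p\Delta_p\beta_p$ for odd $k$. Then \eqref{GT} gives \eqref{T1}. For distinct $p,q>0$ it also gives
\[
\left(\frac{A_q(x+\be_p)A_p(x)}{A_p(x+\be_q)A_q(x)}\right)^2
=\left(\frac{x_p-x_q-c_{i_pi_q}/2}{x_p-x_q+c_{i_pi_q}/2}\right)^2 .
\]
Both fractions are positive on deep patterns, so they are equal. This is \eqref{beta}, and hence \eqref{T2}. The other signs of $p$ and $q$ follow by \eqref{T1}.

Using only these relations, a noncommutative polynomial in the $I_{k+1,k}$ can be written as a combination of ordered monomials in the $t_p$, with coefficients in $K[z]$. The same expression is valid in $\cD[z]$ and on all sufficiently deep patterns. By density, $I_{k+1,k}\mapsto\sum_p\beta_p+C_k$ defines a homomorphism $U(\so_N)\to\cD[z]$. For the same reason, its restriction to the centre of $U(\so_k)$ is the Harish-Chandra isomorphism in the variables of the $k$th row.

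Specializing $z$ gives a homomorphism $U_z\to Y$. It sends $I_{2,1}$ to $\Pi_1$, and $I_{k+1,k}$ to $b_{k,0}$ for $k\ge2$. It maps the Gelfand--Tsetlin subalgebra onto $P^W$. It is surjective because $[\sum_{p>0}x_p^2,\,b_{k,r}]=2b_{k,r+1}$.

It remains to prove injectivity. The integer $n=\sum_{k<N}\lfloor k/2\rfloor$ is the number of positive roots of $\so_N$. By Kostant's theorem, $\operatorname{gr}U_z$ is the coordinate ring of the nilpotent cone. So $U_z$ is a domain of Gelfand--Kirillov dimension $2n$, and its proper quotients have smaller dimension. On the other hand, $F$ is a matrix algebra over $Y$, and it contains the linearly independent ordered monomials in $x_1,\dots,x_n,t_1,\dots,t_n$. So $Y$ has dimension at least $2n$.
\end{proof}

\begin{example}
Let $N=3$, $z\in\hf+\Z$ and $\cO=\Z$. There is one black strand, labelled $k=(2,0)$, and one red strand $\underline k$. The set $\Omega$ consists of $(k\underline k,\pm)$ and $(\underline kk,\pm)$, and $\rho$ identifies the first two objects. There are three simple modules. They correspond to the finite-dimensional simple $\so_3$-module and to the simple Verma modules of highest and of lowest weight.
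\end{example}

\end{document}
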